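\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}
\newtheorem{tm}{Theorem}[section]
\newtheorem{proposition}[tm]{Proposition}
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{corollary}[tm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[tm]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title[Torsion of rational elliptic curves]{Torsion of rational elliptic curves over number fields of degree divisible by neither $8$ nor $12$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
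Let $\Phi_\Q(d)$ be the set of groups $E(K)_\tors$, where $E$ is an elliptic curve over $\Q$ and $K$ is a number field of degree $d$. We determine $\Phi_\Q(d)$, unconditionally, for every $d$ that is divisible by neither $8$ nor $12$. These degrees have density $5/6$ and include all odd $d$. For each group the answer is an explicit divisibility condition on $d$. We also show that a determination of $\Phi_\Q(d)$ for all $d$ would decide Serre's uniformity question.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $E$ be an elliptic curve over $\Q$ and $K$ a number field. By the Mordell--Weil theorem the group $E(K)_\tors$ is finite, and it is a product of two cyclic groups. We write $C_m$ for the cyclic group of order $m$. Our aim is to decide which groups appear when only the degree of $K$ is fixed. We use the following notation.
\begin{itemize}
\item $\Phi_\Q(d)$ is the set of isomorphism classes of the groups $E(K)_\tors$, for all $E/\Q$ and all $K$ of degree $d$.
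\item $\Phi(1)=\Phi_\Q(1)$ is Mazur's list \cite{Ma}: $C_m$ for $m\le 10$ and $m=12$, and $C_2\times C_{2m}$ for $m\le4$.
\end{itemize}

Najman \cite{Na} found $\Phi_\Q(2)$ and $\Phi_\Q(3)$, and Gonz\'alez-Jim\'enez \cite{GJ} found $\Phi_\Q(5)$. Gonz\'alez-Jim\'enez and Najman \cite{GN} determined $\Phi_\Q(7)$ and, building on Chou \cite{Ch1}, also $\Phi_\Q(4)$. They further proved that $\Phi_\Q(d)=\Phi(1)$ when $d$ is prime to $210$, which covers a set of degrees of density $8/35$. Degree $6$ was treated by Daniels and Gonz\'alez-Jim\'enez \cite{DG} and Gu\v zvi\'c \cite{Gu}, and was finished in 2026 by Ad\v zaga and Gu\v zvi\'c \cite{AG}. Together with further work of Gu\v zvi\'c, this settled all products of two distinct primes. For $d\le23$ there are conjectural lists, based on a large computation \cite{GN2}.

Two papers on the modular curves $X_1(N)$ are close to ours. Bourdon, Gill, Rouse and Watson \cite{BGRW} restricted the $N$ for which $X_1(N)$ has a point of odd degree with rational $j$-invariant. Terao \cite{Te} listed the degrees of the non-CM points with rational $j$-invariant on every $X_1(N)$. His list is unconditional for the degrees that occur infinitely often, and otherwise rests on a conjecture of Zywina. Both papers concern single points rather than whole torsion groups. For CM curves in odd degree see \cite{BP}.

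In this paper we determine $\Phi_\Q(d)$ \emph{for every $d$ that is divisible by neither $8$ nor $12$}. Theorem \ref{main} treats all $d$ not divisible by $4$, and Theorem \ref{main2} treats all $d$ with $\gcd(d,24)=4$. These degrees have density $5/6$ and include all those mentioned above for which $\Phi_\Q(d)$ was known. For instance,
\[
\Phi_\Q(9)=\Phi_\Q(3)\cup\{C_{19},\,C_{26},\,C_{27},\,C_{28},\,C_{36},\,C_{42},\,C_2\times C_{18}\}.
\]

As in \cite{GN} and \cite{BGRW}, we reduce to curves with an isogeny and use the known $p$-adic images of such curves. The main new difficulty is the interaction of $E[2]$ with $E[3^\infty]$, which must be controlled at all levels at once. In Section \ref{sec3} we turn it into cubic Diophantine equations and solve them. A second difficulty is that each group has to be realized as the whole torsion group, not just as a subgroup.

We do not treat degrees divisible by $8$ or $12$. Section \ref{sec6} shows that the problem for all $d$ contains Serre's uniformity question. Our proofs need no new machine computation, although several of the results we quote were obtained by computer.

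\section{Notation and auxiliary results}\label{sec2}

Throughout, $E$ is an elliptic curve over $\Q$ with discriminant $\Delta$, and $G_E(N)$ is the image of its mod $N$ representation. An $N$-isogeny is cyclic and defined over $\Q$. We write $\Delta\sim c$ if $\Delta/c$ is a rational square. This class is unchanged by quadratic twists and by isogenies of odd degree, and $\Delta\sim j_E-1728$ if $j_E\ne1728$. We fix a primitive cube root of unity $\omega$. A rational number $m$ \emph{divides} $d$ if $d/m\in\Z$.

For a finite subgroup $T\subset E(\overline\Q)$ we put $\deg T=[\Q(T):\Q]$, and $T_p$ is its $p$-primary part. The \emph{closure} of $T$ is $E(\Q(T))_\tors$, and $T$ is \emph{closed} if it equals its closure. For an odd prime $p$ and $b\geq1$ put
\[
n(C_{p^b})=p^{2b-2},\qquad n(C_{p^a}\times C_{p^b})=p^{2a+2b-3}\quad(1\le a\le b).
\]
For a group $B$ of odd order, $n(B)$ is the product of the $n(B_p)$ over the primes dividing $|B|$.

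If $E$ is non-CM, let $p^{i_p}$ be the power of $p$ in the index of the $p$-adic image in $\GL_2(\Z_p)$. The number $i_p$ is invariant under isogenies (see \cite{Gr}) and, for odd $p$, under quadratic twists. Finally $j_*=3^3\cdot5\cdot7^5/2^7$. We now list the known results that we need.

\begin{tm}[Mazur, Kenku; see {\cite[\S9]{Lo}}]\label{isog}
If $E$ has an $N$-isogeny, then $N\le19$ or $N\in\{21,25,27,37,43,67,163\}$. If $N\in\{14,19,27,43,67,163\}$, then $E$ has CM. Up to isogeny and quadratic twist there is just one non-CM curve with $N=11$, $15$, $21$; it has $j_E=-121$, $-25/2$, $3375/2$ respectively.
\end{tm}

\begin{tm}\label{padic}
Let $E$ be non-CM.
\begin{enumerate}
\item \cite{Gr,GRSS} If $E$ has a $p$-isogeny with $p\in\{7,11,13\}$, then $i_p=0$. If $E$ has a $5$-isogeny, then $i_5\le1$, and $i_5=0$ unless a curve isogenous to $E$ has a $25$-isogeny.
\item \cite[Corollary 1.3.1]{RSZB} If $E$ has a $3$-isogeny, then $i_3\le2$.
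\item \cite{Zy}, \cite[Table 1]{RSZB}, \cite[Lemma 5]{DG} If $j_E=j_*$, then $E$ has no isogenies, its $7$-adic image contains $1+7M_2(\Z_7)$, and $|G_E(7)|\in\{18,36\}$. The order $18$ occurs.
\end{enumerate}
\end{tm}

Note that $\Delta\sim2$ if $j_E=j_*$.

\begin{tm}\label{known}
\leavevmode
\begin{enumerate}
\item \cite{Na} $\Phi_\Q(2)$ consists of $\Phi(1)$ and $C_{15}$, $C_{16}$, $C_2\times C_{10}$, $C_2\times C_{12}$, $C_3^2$, $C_3\times C_6$, $C_4^2$. The group $C_{15}$ occurs over $\Q(\sqrt5)$ and $\Q(\sqrt{-15})$ and over no other quadratic field.
\item \cite{Na} $\Phi_\Q(3)$ consists of $\Phi(1)$ and $C_{13}$, $C_{14}$, $C_{18}$, $C_{21}$, $C_2\times C_{14}$. The group $C_{21}$ occurs over $\Q(\zeta_9)^+$, on a curve of conductor $162$.
\item \cite{Na2,BN} The group $C_2\times C_{12}$ is not contained in $E(\Q(\omega))$. Neither $C_{20}$ nor $C_2\times C_{10}$ is contained in $E(\Q(\zeta_5))$.
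\item \cite{CDKN,Ch2} $E$ has no point of order $18$ over $\Q(\zeta_9)^+$, and no point of order $26$ over an abelian field.
\item \cite{DLNS} Let $\Q(3^\infty)$ be the compositum of all cubic fields. If $C_4\times C_{4p}\subset E(\Q(3^\infty))$ for a prime $p\ge5$, then $p=7$ and $j_E\in J_7:=\{3^3\cdot13/2^2,\,-3^3\cdot13\cdot479^3/2^{14}\}$.
\item \cite[Proposition 6(b) and proof of 6(j)]{DG} Let $E$ be non-CM with $E(\Q)[2]=0$, and suppose $E$ has a point of order $4$ over a sextic field $K$. Then $E(K)[2^\infty]$ is $C_4$ or $C_4^2$. If moreover $E$ has a $3$-isogeny, then $j_E\in J_3:=\{-35937/4,\,109503/64\}$.
\end{enumerate}
\end{tm}

\begin{lemma}\label{primes}
Let $[K:\Q]=d$, and let $P\in E(K)$ have odd prime order $p$.
\begin{enumerate}
\item If $4\nmid d$, then either $p=7$ and $j_E=j_*$, or $E$ has a $p$-isogeny and $p\in\{3,5,7,11,13,19,43,67,163\}$. If in addition $E$ has CM, then $p$ ramifies in the CM field.
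\item If $\gcd(d,24)=4$, $p\ge5$ and $E$ is non-CM, then $p\le13$ and $E$ has a $p$-isogeny.
\item If $E$ has a $p$-isogeny $E\to E'$, then $K$ contains a cyclic field $L_p$, of degree dividing $p-1$, over which $E$ or $E'$ has a point of order $p$. The degree of $L_{11}$ is divisible by $5$, and that of $L_{13}$ by $3$ or $4$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (iii), either $P$ generates the kernel of the isogeny or its image generates the kernel of the dual. Let $L_p$ be the field of definition of that generator. Everything else is read off from the possible values of $[\Q(P):\Q]$, which are listed for each $G_E(p)$ in \cite[Theorems 3.2, 3.6, 5.6 and Tables 1, 2]{GN}. The images \texttt{7Ns.2.1} and \texttt{7Ns.3.1} occur only for $j_*$ \cite[Theorem 1.5]{Zy}.
\end{proof}

\begin{lemma}\label{index}
If $E$ is non-CM, $p$ is odd and $B\ne0$ is a finite $p$-subgroup of $E(\overline\Q)$, then $n(B)/p^{i_p}$ divides $\deg B$.
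\end{lemma}
\begin{proof}
The group $\GL_2(\Z_p)$ acts transitively on the embeddings of $B$ in $(\Q_p/\Z_p)^2$. Their number is $(p^2-1)n(B)$ or $(p-1)(p^2-1)n(B)$. So this number divides $\deg B$ times the index of the $p$-adic image.
\end{proof}

The next lemma is our tool for constructing examples.

\begin{lemma}\label{build}
Let $T=A\times B\subset E(\overline\Q)$ be finite, with $A=T_2$ and $|B|$ odd.
\begin{enumerate}
\item If $T$ is closed and $\deg T\mid d$, then $T\in\Phi_\Q(d)$.
\item Let $B'\supset B$ be a finite abstract group with the same $p$-rank as $B$ for every $p$. Then $T$ lies in a subgroup $T'\simeq A\times B'$ of $E(\overline\Q)$ such that $\deg T'/\deg T$ divides $n(B')/n(B)$.
\item If $B_p\ne0$ is cyclic, then adjoining $E[p]$ multiplies $n(B)$ by $p$, and $\deg T$ by a divisor of $p\,[\Q(T)(\zeta_p):\Q(T)]$.
\item If $A=0$, adjoining a suitable point of order $2$ multiplies $\deg T$ by a divisor of $3$. If $A\neq0$, adjoining $E[2]$ multiplies it by a divisor of $2$.
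\end{enumerate}
\end{lemma}
\begin{proof}
(i) Only finitely many torsion points have degree at most $d$. Choose a prime of $\Q(T)$ that is unramified in the fields they generate over $\Q(T)$. Take for $K$ an extension of $\Q(T)$, of degree $d$ over $\Q$, that is totally ramified at this prime.

(ii) It is enough to divide one basis element $P$ of $B_p$ by $p$, which multiplies $n(B)$ by $p^2$. The absolute Galois group of $\Q(T)$ acts affinely on the $p^2$ solutions of $pP'=P$, and the linear part fixes a non-zero vector. So its image is a $p$-group extended by a group of order prime to $p$. A complement fixes some $P'$, and the orbit of this $P'$ has size dividing $p^2$.

Part (iii) follows from the Weil pairing, and (iv) is clear.
\end{proof}

\section{Images of $3$-adic Galois representations}\label{sec3}

This section sharpens Theorem \ref{padic}(ii) for curves with special $2$-torsion.

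\begin{proposition}\label{three}
Let $E$ be non-CM with a $3$-isogeny.
\begin{enumerate}
\item We have $i_3=0$ if $E$ has a $15$- or $21$-isogeny, or if $j_E\in J_3$, or if a curve isogenous to $E$ has a $4$-isogeny.
\item If $E(\Q)[2]\ne0$, then $i_3\le1$.
\item If $\Delta\sim1$ or $\Delta\sim-3$, then $i_3\le1$. In this case $n(B)$ divides $\deg B$ for every cyclic $3$-subgroup $B\neq0$.
\end{enumerate}
\end{proposition}

Put $\theta=1+2\omega=\sqrt{-3}$ and $\Omega=\Q(\mu_{3^\infty})$. A rational number that is a cube in $\Omega$ is a cube in $\Q$. An element of $\Q(\omega)$ that is a cube in $\Omega$ has valuation divisible by $3$ at each prime other than $\theta$. We write
\[
E_{\alpha,\beta}:\ y^2+\alpha xy+\beta y=x^3 .
\]

\subsection{Some Diophantine equations}
We use two classical facts (see \cite[\S6.4]{Co}).
\begin{itemize}
\item[(E1)] If $x^3+y^3=cz^3$ with $x,y,z\in\Q^\times$ and $c\in\{1,2,3,4\}$, then $c=2$ and $x=y$.
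\item[(E2)] The isomorphic curves $y^2=x^3-27$ and $x^3+y^3=2$ have exactly $12$ points over $\Q(\omega)$. The affine ones have $x^3\in\{27,0,-216\}$ on the first model and $x^3=y^3=1$ on the second.
\end{itemize}
For (E2), the curve and its twist $y^2=x^3+1$ have rank $0$ over $\Q$, and there are $12$ points over $\F_7$.

\begin{lemma}\label{rank0}
For $c\in\{1,9\}$, the curve $X_c:y^2=4x^3-3(3x+c)^2$ has no affine rational point.
\end{lemma}
\begin{proof}
We descend by the $3$-isogeny between $X_c$ and $X_c'$, where $X_1'=E_{9,36}$ and $X_9'=E_{3,4}$; see \cite{CP}.

On $X_c$ the descent map sends $(x,y)$ to the class of $\gamma=(y+(3x+c)\theta)/2$ modulo cubes of $\Q(\omega)$. The norm of $\gamma$ is $x^3$, and no split prime divides $3c$. Hence $\gamma=\omega^e\xi^3$, where $\xi$ has norm $x$. Suppose $3\nmid e$, and let $\nu$ be the $2$-adic valuation of $\xi$. Cubes of $2$-adic units are $1$ modulo $2$, so $(\gamma-\bar\gamma)/\theta$ has valuation $3\nu$. But this number equals $3x+c$, whose valuation is $0$ if $\nu>0$, is $2\nu$ if $\nu<0$, and is positive if $\nu=0$. So the descent map is trivial, and $X_c'(\Q)\to X_c(\Q)$ is onto.

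On $E_{\alpha,\beta}$ the descent map sends $(x,y)$ to $y$ modulo cubes. Its image is supported on the primes dividing $\beta$, so for $E_{3,4}$ it has order at most $3$. For $E_{9,36}$ the same holds, because the class of $2$ is missed. Indeed, suppose $y(y+9x+36)=x^3$ with $y\in2\Q^{\times3}$. If $v_3(y)\le0$, then $(y+9x+36)/y\equiv1\pmod 9$, so $y^2$ is a cube in $\Q_3$, whereas $4$ is not. If $v_3(y)\ge3$, then $v_3(y+9x+36)=2$, which is also impossible.

Thus $X_c'(\Q)/3X_c'(\Q)$ has order at most $3$. Since $(0,0)$ has order $3$, the rank is $0$. Finally $\#X_1(\F_5)=6$, $\#X_1(\F_7)=9$ and $\#X_9(\F_5)=3$. So $X_c'(\Q)$ is generated by $(0,0)$, which lies in the kernel of the isogeny.
\end{proof}

\begin{lemma}\label{forms}
Let $u,v$ be coprime non-zero integers.
\begin{enumerate}
\item If each of $u^2\pm uv+v^2$ is a cube or three times a cube, then $u=\pm v$.
\item The numbers $u^2\pm3uv+3v^2$ are not both cubes.
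\end{enumerate}
\end{lemma}
\begin{proof}
Call the two numbers $Q_\pm$, and put $c=1$ in (i) and $c=9$ in (ii). Then $4cQ_+Q_--3(Q_+-Q_-)^2$ is a square, namely $4(u^2-v^2)^2$ or $36(u^2-3v^2)^2$. If $Q_+/Q_-=w^3$ with $w\in\Q$, then $w\ne1$, and $x=cw/(w-1)^2$ gives a rational point on $X_c$. This contradicts Lemma \ref{rank0}.

In (i) the $Q_\pm$ are odd and coprime. So, changing the sign of $v$ if needed, it remains to consider the case in which $Q_+/3$ and $Q_-$ are cubes. Write $u-\omega v=\theta\Lambda$. Then $\Lambda$ and $\bar\Lambda$ are coprime, $\Lambda=\omega^e\xi^3$ and $u+\omega v=\omega^{e'}\eta^3$, with $\xi,\eta\in\Z[\omega]$ prime to $6$. From $v=-\Lambda-\bar\Lambda$ we get
\[
u+\omega v=\Lambda-2\omega\bar\Lambda .
\]
Reduction modulo $2$ gives $\omega^e=\omega^{e'}$, so $\eta^3=\xi^3-2\omega^{1-2e}\bar\xi^3$. Cubes prime to $3$ are $\pm1$ modulo $3$, so $\omega^{1-2e}=1$. Now (E2) gives $\xi^3=\bar\xi^3=-\eta^3$. Hence $\xi$ and $\eta$ are units, $Q_+=3$, $Q_-=1$ and $u=v$.
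\end{proof}

\subsection{Kummer generators}
After a quadratic twist, a non-CM curve with a $3$-isogeny is some $E=E_{\alpha,\beta}$ with $\alpha\neq0$. Put $t=\alpha^3/\beta-27$. Then
\[
j_E=\frac{(t+27)(t+3)^3}{t},\qquad \Delta=\beta^4t .
\]
The curve $E'=E/\langle(0,0)\rangle$ has discriminant $\Delta'=\beta(\alpha^3-27\beta)^3$. Its twist by $-3$ is of the same form as $E$, with parameter $729/t$.

Choose a basis $e_1,e_2$ of the $3$-adic Tate module such that $e_1$ reduces to $(0,0)$. The image $H$ of the absolute Galois group of $\Omega$ has index $3^{i_3}$ in the pro-$3$ group
\[
I=\left\{\begin{pmatrix}x&y\\z&w\end{pmatrix}\in\SL_2(\Z_3):\ x\equiv w\equiv1,\ z\equiv0 \pmod 3\right\}.
\]
This group is the closure of $\Gamma_1(3)$, which is generated by
\[
\tau_0=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad\tau_\infty=\begin{pmatrix}1&0\\-3&1\end{pmatrix}.
\]
So its Frattini quotient is $\F_3^2$, with coordinates $y$ and $z/3$. The idea of testing the image in this quotient comes from Greenberg \cite{Gr}.

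\begin{lemma}\label{first}
We have $i_3=0$ if and only if $t$ and $t+27$ are independent in $\Q^\times/\Q^{\times3}$. If $i_3\ge1$, then either $t$ is a cube, or $E$ or the twist of $E'$ is of the form $E_{\alpha,1}$.
\end{lemma}
\begin{proof}
The characters $y$ and $z/3$ give the action on $E[3]$ and $E'[3]$. So they cut out $\Omega(\sqrt[3]\Delta)$ and $\Omega(\sqrt[3]{\Delta'})$. Modulo cubes, $\Delta\equiv t(t+27)^2$ and $\Delta'\equiv\beta\equiv(t+27)^2$. This proves the first claim.

If $t(t+27)$ were a cube, then writing $t=27u/v$ in lowest terms would make $uv(u+v)$ a cube, against (E1). The remaining relations say that $t$, $t+27$ or $729/t+27$ is a cube.
\end{proof}

\begin{lemma}\label{second}
Suppose $i_3\ge2$. In each of the following cases there are $m_0,m_1,m_2\in\{0,1,2\}$, not all zero, such that the given product is a cube in $\Omega$:
\begin{enumerate}
\item $\prod_j(\alpha-3\omega^j)^{m_j}$, if $\beta=1$;
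\item $\prod_j\bigl(r(r+3\omega^j)\bigr)^{m_j}$, if $t=r^3$ with $r\in\Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Regard $t$ as a variable. The family $E_{t+27,(t+27)^2}$ is the universal curve for $\Gamma_1(3)$. Its local monodromies at $0$, $\infty$, $-27$ are $\tau_0$, $\tau_\infty$, $(\tau_0\tau_\infty)^{-1}$. Pull it back by $t=s^3-27$ in case (i), which gives $E_{s,1}$, and by $t=s^3$ in case (ii).

Let $H_0\subset I$ be the $3$-adic image of the new family over $\Omega(s)$. It contains the geometric monodromy group, which has index at most $3$. It is a proper subgroup by the proof of Lemma \ref{first}. So it has index $3$, is normal, and equals the geometric monodromy group.

Our curve is the fibre at $s=\alpha$ or $s=r$. Since $i_3\ge2$, the group $H$ is a proper subgroup of $H_0$. Hence it is killed by a non-zero homomorphism $\phi:H_0\to\F_3$. This $\phi$ cuts out a field $\Omega(s,\sqrt[3]f)$, where $f$ is a polynomial vanishing only at bad fibres, and the value of $f$ at our fibre is a cube in $\Omega$. At $s=\infty$ the family is a quadratic twist of a Tate curve with parameter $s^{-9}(1+O(1/s))$. So the leading coefficient of $f$ is a cube, and we may take $f$ monic. This proves (i).

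In case (ii) we have $f=s^m\prod_j(s+3\omega^j)^{m_j}$. The group $H_0$ contains $\tau_0\tau_\infty$, because the covering is unramified at $t=-27$. It also contains $h=\mathrm{diag}(-2,-1/2)$, which lies in the Frattini subgroup of $I$. The identity
\[
h\,(\tau_0\tau_\infty)\,h^{-1}=\tau_0^3\,(\tau_0\tau_\infty)\,\tau_\infty^{-3/4}
\]
gives $\phi(\tau_0^3)=\phi(\tau_\infty^3)$. These are the local monodromies at $s=0$ and $s=\infty$, so $\ord_0f\equiv\ord_\infty f\pmod3$. This says that $m\equiv m_0+m_1+m_2\pmod 3$.
\end{proof}

We also need the standard description of $X_1(9)$. If $\alpha=(f^3-3f^2+1)/(f^2-f)$, then $(f,f-f^2)$ is a point of order $9$ on $E_{\alpha,1}$, and
\begin{equation}\label{kappa}
\kappa(\alpha):=\frac{\alpha-3\omega}{\alpha-3\omega^2}=\left(\frac{f+\omega^2}{f+\omega}\right)^3 .
\end{equation}
For given $\alpha$, the three values of $f$ are permuted by $f\mapsto1/(1-f)$, and the three points differ by multiples of $(0,0)$. So for $\alpha\in\Q$ the field $\Q(f)$ is cyclic of degree $1$ or $3$, and $E_{\alpha,1}$ has a $9$-isogeny.

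\begin{proof}[Proof of Proposition \ref{three}]
\emph{Part (ii).} The points of order $2$ have $x=-\lambda^2$, where $\beta=\lambda^2(\alpha-2\lambda)$. By assumption there is a rational $\lambda$.

We first show that $t$ is not a cube. Scale so that $\lambda=1$. Then $t=(\alpha-3)^2(\alpha+6)/(\alpha-2)$. If this is a cube, then $\alpha+6=w^3(\alpha-2)(\alpha-3)$ with $w\in\Q^\times$. The discriminant $(w^3-1)^2+36w^3$ of this quadratic equation is a square. If $w\ne1$, then $x=9w/(w-1)^2\neq0$ gives a rational point on $y^2=4x^3+(3x+9)^2$. This is the curve \texttt{54a1} of \cite{Cr}, whose only affine rational points have $x=0$. So $w=1$ and $\alpha\in\{0,6\}$. Then $j_E\in\{0,54000\}$, and $E$ has CM, a contradiction.

If $i_3\ge1$, we may therefore assume $\beta=1$, by Lemma \ref{first}. Suppose $i_3\ge2$, and apply Lemma \ref{second}(i). Write $\alpha=U/V$ in lowest terms. The numbers $V$ and $U-3\omega^jV$ are pairwise coprime away from $\theta$. If $m_1$ or $m_2$ is non-zero, it follows that all valuations of $\kappa(\alpha)$ are divisible by $3$. Then $\kappa(\alpha)$ is a cube in $\Q(\zeta_9)$. By \eqref{kappa}, $E$ has a point of order $18$ over $\Q(\zeta_9)^+$, against Theorem \ref{known}(iv).

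So $\alpha-3$ is a rational cube. With $\lambda=u/v$ in lowest terms,
\[
\alpha-3=\frac{(u-v)^2(2u+v)}{u^2v}.
\]
Here $u$ is prime to the other factors, so it is a cube. The only other possible common factors are $\gcd(v,2u+v)\mid2$ and $\gcd(u-v,2u+v)\mid3$.

If $3\nmid u-v$, then $u-v$ is a cube and $v$ is a cube times a power of $2$. By (E1), $v=2u$, so $\alpha-3=2$. If $3\mid u-v$, then one of $u-v$ and $2u+v$ has $3$-adic valuation $1$, and the two valuations agree modulo $3$. So $(u-v)/3$ is a cube, and $(2u+v)/3$ is a cube times a power of $2$. Their sum is $u$, so (E1) gives $v=4u$ and $\alpha-3=27/2$. Neither value is a cube.

\emph{Part (i).} In the first three cases we may take $t=-2$, $-18$, $-36$, and Lemma \ref{first} applies. In the last case $E(\Q)[2]\ne0$. If $i_3\ge1$, we have just seen that a curve isogenous to $E$ has a $9$-isogeny. Then some curve has a $36$-isogeny, which is impossible.

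\emph{Part (iii).} Now $t$ is a square in $\Q(\omega)$, and so is $729/t$. If $\beta$ is a cube, scale it to $1$. Then $t=\alpha^3-27$, and (E2) gives $\alpha\in\{0,-6\}$, which are CM values. The same applies to the twist of $E'$. So if $i_3\ge1$, then $t=r^3$, where $r$ or $-3r$ is a rational square.

Suppose $i_3\ge2$, write $r=3U/V$ in lowest terms, and apply Lemma \ref{second}(ii). If $m_1=m_2=0$, then $9UV(U+V)$ is a cube, against (E1) with $c=3$. Otherwise $U^2-UV+V^2$ is a cube or three times a cube, since $U,V$ and the $U+\omega^jV$ are pairwise coprime away from $\theta$. There are two cases.
\begin{itemize}
\item If $-3r$ is a square, we may take $(U,V)=(-u^2,v^2)$. Then $U^2-UV+V^2$ is the product of the coprime numbers $u^2\pm uv+v^2$. Lemma \ref{forms}(i) gives $r=-3$ and $j_E=0$, a contradiction.
\item If $r$ is a square, we may take $\{U,V\}=\{u^2,3v^2\}$. Then $U^2-UV+V^2$ is prime to $3$, and is the product of the coprime numbers $u^2\pm3uv+3v^2$. This contradicts Lemma \ref{forms}(ii).
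\end{itemize}
Hence $i_3\le1$. As $\beta$ is not a cube, $H$ is not the kernel of $z/3$. So $I=H\langle\tau_0\rangle$.

Consider a point of order $3^b$. If it is congruent to $\pm e_1$ modulo $3$, then its $I$-orbit has size $3^{2b-2}$ and contains a point fixed by $\tau_0$. So this orbit is a single $H$-orbit. Otherwise its $I$-orbit has size $3^{2b-1}$. In both cases its $H$-orbit has size divisible by $3^{2b-2}$. Quadratic twisting does not affect the odd part of the degree, so we are done.
\end{proof}

The next two lemmas concern the case $E(\Q)[2]=0$.

\begin{lemma}\label{irred}
Suppose that $E$ has a $3$-isogeny, $E(\Q)[2]=0$ and $\Delta\not\sim1,-3$. Then the $2$-division cubic is irreducible over $\Q^{\mathrm{ab}}(E[3^\infty])$.
\end{lemma}
\begin{proof}
We may twist so that $E=E_{\alpha,\beta}$. Then $\Q(E[3^\infty])$ is a pro-$3$ extension of $\Q(\omega)$, so it does not contain $\sqrt\Delta$. Hence the cubic has Galois group $S_3$ over this field, and it stays irreducible over any abelian extension.
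\end{proof}

\begin{lemma}\label{sporadic}
The curve $E_{28,784}$, which has $j$-invariant $1792$, contains $C_6\times C_{18}$ over a field of degree $18$.
\end{lemma}
\begin{proof}
Here $t=1$. The number $z=\alpha/2\lambda$ satisfies $z^3-7z+7=0$, so $\Q(E[2])=\Q(\zeta_7)^+$. Put $\delta=\sqrt[3]{28}$. The field $L=\Q(E[6])=\Q(\zeta_7)^+(\omega,\delta)$ has degree $18$, and $E\simeq E_{\delta,1}$ over $L$. From
\[
(1+3\omega-\delta)^3=3(1-\delta)(1+3\omega)(3\omega-\delta)
\]
and its conjugate, $\kappa(\delta)\equiv(1+3\omega^2)/(1+3\omega)$ modulo cubes in $L$. The latter is a cube in $L$, because a cubic Gauss sum modulo $7$ has cube $-7(1+3\omega)$. Now apply \eqref{kappa}.
\end{proof}

\section{Torsion over number fields of degree not divisible by $4$}\label{sec4}

We write a finite abelian group as $A\times B$, where $A$ is a $2$-group and $|B|$ is odd. Tables \ref{T1} and \ref{T2} attach zero, one or more \emph{entries} to each such group with $B\neq0$.

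\begin{tm}\label{main}
Suppose that $4\nmid d$. Then $\Phi_\Q(d)$ consists of the groups in $\Phi(1)$, the groups $C_{16}$ and $C_4^2$ if $d$ is even, and the groups $A\times B$ that have an entry dividing $d$ in Table \ref{T1} or Table \ref{T2}.
\end{tm}

\begin{table}[ht]
\footnotesize
\begin{tabular}{ll|cccccc}
\toprule
primes of $B$ & shape of $B$ & $A=C_1$ & $C_2$ & $C_2^2$ & $C_4$ & $C_2\times C_4$ & $C_4^2$\\
\midrule
$3$ & cyclic & $n/9$ & $n/3$ & $n,\ 2n/3$ & $n$ & $2n$ & $6n$\\
$3$ & non-cyclic & $2n/9$ & $2n/3$ & $2n/3\ ^\dagger$ & $2n$ & -- & --\\
$5$ & cyclic & $n/5$ & $n,\ 3n/5$ & $2n,\ 6n/5$ & -- & -- & --\\
$7$ & cyclic & $n$ & $3n$ & $3n$ & $9n$ & -- & $18n$\\
$7$ & non-cyclic & $6n,\ 18n/7$ & $18n,\ 54n/7$ & $18n$ & $54n$ & -- & --\\
$11$ & cyclic & $5n$ & $15n$ & $30n$ & -- & -- & --\\
$11$ & non-cyclic & $10n$ & $30n$ & -- & -- & -- & --\\
$13$ & cyclic & $3n$ & $9n$ & $18n$ & -- & -- & --\\
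one $p\in\mathcal P$ & cyclic & $(p-1)n/2$ & $3(p-1)n/2$ & -- & -- & -- & --\\
$3,5$ & cyclic & $2n$ & $6n$ & -- & -- & -- & --\\
$3,7$ & cyclic & $3n$ & $9n$ & $18n$ & -- & -- & --\\
$3,7$ & $a_3=1$, $a_7=0$ & $6n$ & $18n$ & -- & -- & -- & --\\
$3,7$ & $a_3\ge2$, $a_7=0$ & $2n$ & $6n$ & -- & -- & -- & --\\
$3,7$ & $a_3=0$, $a_7\ge1$ & $18n$ & $54n$ & -- & -- & -- & --\\
\bottomrule
\end{tabular}
\medskip
\caption{Here $n=n(B)$, $\mathcal P=\{19,43,67,163\}$, and $B_p\simeq C_{p^{a_p}}\times C_{p^{b_p}}$ with $a_p\le b_p$. At $\dagger$, the entry for $B=C_3^2$ is $6$ instead of $2$.}\label{T1}
\end{table}

\begin{table}[ht]
\small
\begin{tabular}{ll|ccc}
\toprule
$p$ & $b-a$ & $A=C_1$ & $C_2$ & $C_2^2$\\
\midrule
$3$ & $0,1$ & $2|B|/9$ & $2|B|/3$ & $2|B|/3$\\
$3$ & $2,3$ & $2|B|/3$ & -- & $2|B|$\\
$7$ & $0,1$ & -- & $6|B|/7$ & $6|B|/7$\\
$11,19,43,67,163$ & $0,1$ & $(p-1)|B|/p$ & -- & $3(p-1)|B|/p$\\
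\bottomrule
\end{tabular}
\medskip
\caption{Further entries, from CM curves, for $B\simeq C_{p^a}\times C_{p^b}$ with $0\le a\le b$ and $b\geq 1$.}\label{T2}
\end{table}

\begin{corollary}
The set $\Phi_\Q(9)$ is as stated in the introduction. The set $\Phi_\Q(18)$ is the union of $\Phi_\Q(6)$, $\Phi_\Q(9)$ and
\[
\{C_{45},\ C_2\times C_{26},\ C_2\times C_{36},\ C_2\times C_{42},\ C_3\times C_{18},\ C_3\times C_{21},\ C_4\times C_{28},\ C_6\times C_{18},\ C_7^2,\ C_9^2\}.
\]
\end{corollary}

\begin{remark}
The sets $\Phi_\Q(d)$ need not be closed under taking subgroups. For example, $\Phi_\Q(2\cdot3^6)$ contains $C_9\times C_{243}$ but not $C_3\times C_{243}$.
\end{remark}

Until Section \ref{real}, $K$ is a field of degree $d$ with $4\nmid d$, and $T=E(K)_\tors=A\times B$. The field $K$ has at most one quadratic subfield. Let $F$ be that subfield, or $F=\Q$ if there is none.

\subsection{The $2$-primary torsion subgroup}

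\begin{lemma}\label{two}
Suppose that $A$ contains a point $P$ of order $4$.
\begin{enumerate}
\item If $E(\Q)[2]\ne0$, then $A=E(F)[2^\infty]$, and some curve isogenous to $E$ has a $4$-isogeny.
\item If $E(\Q)[2]=0$, then $\Delta\sim-1$, the curve $E$ is non-CM, $A$ is $C_4$ or $C_4^2$, and $G_E(4)$ is $S_3$ or $S_3\times C_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The $2$-adic image is pro-$2$, so $A\subset E(F)$. If $E[2]\subset E(\Q)$, then a $2$-isogenous curve has a $4$-isogeny. Otherwise, let $\sigma$ generate the Galois group of $F$. If $2P$ is not rational, then $P+\sigma P$ is a rational point of order $4$. If $2P$ is rational, then $\sigma P-P\in E(\Q)[2]=\langle2P\rangle$, so $\langle P\rangle$ is Galois-stable.

(ii) Write the kernel of $G_E(4)\to G_E(2)$ as $1+2V$, with $V\subset M_2(\F_2)$. This subgroup is normal, so the size $|V\cdot2P|$ of its orbit on $P$ divides $d$ and is at most $2$. Under conjugation by an element $\tau\in G_E(2)$ of order $3$, the space $M_2(\F_2)$ is the sum of the fixed part $\F_2[\tau]\simeq\F_4$ and an irreducible plane. All non-zero elements of either summand are invertible. Hence $V\subset\F_4$ and $|V|\le2$.

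Complex conjugation is non-trivial on $E[4]$ and fixes a point of order $4$. So it does not lie in $1+2V$, and $G_E(2)=S_3$. Then $V$ consists of scalars. Thus $G_E(4)$ is $S_3$ or $S_3\times C_2$, and the determinant factors through $G_E(2)$. This gives $\Delta\sim-1$. A CM curve with $E(\Q)[2]=0$ has $\Delta\sim-p$ for an odd prime $p$, so $E$ is non-CM. Since $\deg A\mid6$, Theorem \ref{known}(vi) applies.
\end{proof}

With Theorem \ref{known}(i), this shows that for $B=0$ the group $T$ lies in $\Phi(1)$, or is $C_{16}$ or $C_4^2$ with $d$ even. From now on $B\ne0$.

\begin{lemma}\label{four}
If $A$ has a point of order $4$, then $E$ is non-CM and one of the following holds.
\begin{enumerate}
\item $E(\Q)[2]\neq0$, $B$ is a $3$-group and $i_3=0$. Either $A=C_4$, or $A=C_2\times C_4$ and $F\ne\Q,\Q(\omega)$.
\item $E(\Q)[2]=0$, $\Delta\sim-1$, and $A$ is $C_4$ or $C_4^2$. For $p=3$ or $p=7$, the group $B$ is a $p$-group and $j_E\in J_p$.
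\end{enumerate}
\end{lemma}
\begin{proof}
Let $p$ divide $|B|$. By Lemma \ref{two} we have $j_E\neq j_*$, so $E$ has a $p$-isogeny.

Suppose $E(\Q)[2]\ne0$. Some curve isogenous to $E$ has a $4p$-isogeny, so $p=3$. Some isogenous curve also has full rational $2$-torsion. A CM curve with a $3$-isogeny has $\Delta\sim\pm3$, so $E$ is non-CM, and $i_3=0$ by Proposition \ref{three}(i). As $L_3\subset F$, the group $A\times C_3$ is defined over $F$ on $E$ or $E'$. Now use Theorem \ref{known}(i) and (iii).

Suppose $E(\Q)[2]=0$. Then $p\le13$, since $E$ is non-CM. For $p=3$ use Theorem \ref{known}(vi). For $p=5,7,13$ the degree of $L_p$ divides $6$. So $L_p$ and $\Q(E[4])$ lie in $\Q(3^\infty)$, and Theorem \ref{known}(v) applies. (For $p=7$ it applies to both $E$ and $E'$.)

It remains to exclude $p=11$. By Lemma \ref{two}(ii), the elements of $G_E(4)$ of determinant $-1$ are conjugate, up to sign, to complex conjugation. So they have trace $0$. But up to isogeny and twist $E$ is $y^2+xy=x^3+x^2-2x-7$, whose Frobenius at $3$ has trace $2$.
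\end{proof}

\subsection{Curves with complex multiplication}\label{cm}
Let $E$ have CM by the order $\cO$ of discriminant $D$ in the field $k$, and put $w=|\cO^\times|$. We recall three standard facts; see \cite{BC}.
\begin{itemize}
\item We have $k\subset\Q(E[p])$ for every odd prime $p$.
\item The finite $\cO$-submodules of $E(\overline\Q)$ are the groups $E[\fa]$, for non-zero ideals $\fa$, and $E[\fa]\simeq\cO/\fa$ as a group.
\item The absolute Galois group of $k$ acts through a subgroup $G\subset\widehat\cO^\times$ with $\cO^\times G=\widehat\cO^\times$.
\end{itemize}
In particular,
\begin{equation}\label{ray}
|(\cO/\fa)^\times|/w\quad\text{divides}\quad[k(E[\fa]):k].
\end{equation}

\begin{lemma}\label{cmlemma}
Let $E$ have CM. If $k\subset K$, then an entry of $T$ in Table \ref{T2} divides $d$. If $k\not\subset K$, then an entry of $T$ in Table \ref{T1} divides $d$. Conversely, a group with an entry in Table \ref{T2} dividing $d$ lies in $\Phi_\Q(d)$.
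\end{lemma}
\begin{proof}
By Lemmas \ref{primes} and \ref{four}, $A\subset E[2]$ and $B$ is a $p$-group, where $k=\Q(\sqrt{-p})$. The discriminant $D$ is $-p$, $-12$, $-27$ or $-28$. We have $\Delta\sim-p$ for odd $D$, and $\Delta\sim p$ for even $D$. There is a rational point of order $2$ for $D=-7,-12,-28$. For the other $D$ we have $\cO/2\cO=\F_4$.

Let $\fa$ be an ideal of index $p^{a+b}>1$ with $\cO/\fa\simeq C_{p^a}\times C_{p^b}$. Such an ideal exists exactly when $D$ is a square modulo $p^{b-a}$, that is, when $b-a\le v_p(D)$. It satisfies $|(\cO/\fa)^\times|=(p-1)p^{a+b-1}$.

If $k\subset K$, then $T$ is an $\cO$-module. We have $A=C_2^2$ for $D=-7$, $A=C_2$ for $D=-12,-28$, and $A\in\{C_1,C_2^2\}$ otherwise. By \eqref{ray}, $d$ is divisible by
\begin{equation}\label{cmdeg}
2\varepsilon(p-1)|B|/(pw),
\end{equation}
where $\varepsilon=3$ if $A\ne0$ and $\cO/2\cO=\F_4$, and $\varepsilon=1$ otherwise. This is the entry in Table \ref{T2}, or a multiple of it when $D=-27$ and $b-a\le1$.

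If $k\not\subset K$, then $B\simeq C_{p^b}$ is cyclic, and $A\neq C_2^2$ for odd $D$. The module $\cO B$ has order at least $p^{2b-v_p(D)}$, and $[Kk:k]=d$. So \eqref{ray} shows that $d$ is divisible by $\varepsilon(p-1)n/w$ if $D\ne-27$, and by $\varepsilon n/9$ if $D=-27$. In each case this is a multiple of an entry in Table \ref{T1}.

For the converse we may assume $B\ne C_3$, as otherwise the group is in $\Phi(1)$. If $D\ne-3$, let $\fp$ be the prime of $\cO$ above $p$. Since $p\equiv3\pmod4$, we can twist $E$ so that $\deg E[\fp]$ is odd. Then the image of $G$ in $(\cO/\fa)^\times$ has odd order. If $D=-3$, take $y^2=x^3+16$, whose $3$-torsion is defined over $k$. In both cases equality holds in \eqref{ray} for our ideals $\fa$. Adjoining $A$ multiplies the degree by a divisor of $\varepsilon$, so $k(A\times E[\fa])$ has degree \eqref{cmdeg}. For fixed $D$ this number strictly increases with the group. Hence there is no further torsion over this field, and we extend the field as in Lemma \ref{build}(i).
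\end{proof}

\subsection{Combinations of primary torsion for non-CM curves}

\begin{lemma}\label{noncm}
If $E$ is non-CM, then an entry of $T$ in Table \ref{T1} divides $d$.
\end{lemma}
\begin{proof}
By Lemma \ref{primes} and Theorems \ref{isog} and \ref{padic}(iii), the set of primes dividing $|B|$ is $\{3,5\}$, $\{3,7\}$, or a single prime $p\le13$. Moreover $E(\Q)[2]=0$ unless $B$ is a $3$-group or a $5$-group. We use Lemma \ref{index}, Theorem \ref{padic}, Lemma \ref{four} and the following remarks without further mention.
\begin{itemize}
\item If $B_p$ is not cyclic, then $\zeta_p\in K$. So $p\equiv3\pmod4$, $p-1\mid d$ and $F=\Q(\sqrt{-p})$. This can happen for only one $p$.
\item If $E[2]\subset A$, then $\sqrt\Delta\in F$.
\item If $E(\Q)[2]=0$ and $A\ne0$, then $K$ contains the cubic field $M$ generated by a point of order $2$. This field is Galois only if $\Delta\sim1$.
\end{itemize}

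$\bullet$ \emph{$B$ is a $3$-group.} We always have $n/9\mid d$. If $A\ne0$, then $n/3\mid d$. This follows from Proposition \ref{three} if $E(\Q)[2]\ne0$ or $\Delta\sim1,-3$, and from Lemma \ref{irred} otherwise.

If $A=C_2^2$ and $d$ is odd, then $\Delta\sim1$ and $B$ is cyclic, so $n\mid d$ by Proposition \ref{three}(iii). If $T=C_6^2$, then $\deg T$ is even, has no prime factor above $3$, and is not $2$. So $6\mid d$.

In case (i) of Lemma \ref{four} we have $n\mid d$. If there $A=C_2\times C_4$, then $d$ is even and $B$ is cyclic. In case (ii), Proposition \ref{three}(i) and Lemma \ref{irred} give $3n\mid d$. If there $A=C_4^2$, then $F=\Q(\sqrt{-1})$, so $d$ is even and $B$ is cyclic.

$\bullet$ \emph{$B$ is a $5$-group.} We have $n/5\mid d$. Let $A\ne0$. If $E(\Q)[2]\ne0$, then $i_5=0$, as there are no $50$-isogenies, and so $n\mid d$. Otherwise $3\mid d$. If $A=C_2^2$ and $d$ were odd, then $L_5=\Q$ and $\deg A\mid3$. So $C_2\times C_{10}$ would occur over a cubic field, against Theorem \ref{known}(ii).

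$\bullet$ \emph{$B$ is a $7$-group and $E$ has a $7$-isogeny.} We have $n\mid d$, and $3\mid d$ if $A\ne0$.

Suppose $B$ is not cyclic and $A\ne0$. We claim that $9\mid d$. The field $K$ contains $M$, $\Q(\zeta_7)$, and the field generated by the kernel of the isogeny. If $9\nmid d$, all of these lie in $\Q(\zeta_7)$, which is unramified at $2$. So $E$ has a point of order $7$ over an unramified extension of $\Q_2$, and is therefore semistable at $2$. If the reduction is multiplicative or ordinary, then $E(\Q_2)$ has a point of order $2$. If it is supersingular, then the points of order $2$ are ramified. Both are impossible, because $2$ is inert in $M=\Q(\zeta_7)^+$.

If $A$ has a point of order $4$, then $v_{13}(j_E)=1$. So inertia at $13$ acts on $E[7]$ with determinant $1$, through a group of order $3$ or $6$. Hence $L_7$ contains a cyclic cubic field ramified at $13$. As $M$ is not Galois, $9\mid d$. If $B$ is not cyclic, then also $\Q(\zeta_7)\subset K$, and $54\mid d$. If $A=C_4^2$, then $F=\Q(\sqrt{-1})$, so $B$ is cyclic and $18\mid d$.

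$\bullet$ \emph{$B$ is a $7$-group and $j_E=j_*$.} If $B$ is cyclic, then $n\mid d$ because the image contains $1+7M_2(\Z_7)$. Also $3\mid d$ if $A\ne0$. If $B$ is not cyclic, then $i_7=1$ and $18\mid\deg E[7]$ give $18n/7\mid d$. In this case $\sqrt\Delta\notin K$. So $A\ne C_2^2$, and the $2$-division cubic is irreducible over the Galois field $\Q(E[7])$. Hence $54n/7\mid d$ if $A=C_2$.

$\bullet$ \emph{$B$ is an $11$-group.} We have $5n\mid d$, and $3\mid d$ if $A\ne0$. Since $\Delta\sim-1$, the case $A=C_2^2$ forces $F=\Q(\sqrt{-1})$, and then $B$ is cyclic.

$\bullet$ \emph{$B$ is a $13$-group.} The field $L_{13}$ contains a cyclic cubic field, so $3n\mid d$. We have $\Delta\not\sim1$ by Theorem \ref{known}(iv). So $9\mid d$ if $A\ne0$, and $18\mid d$ if $A=C_2^2$.

$\bullet$ \emph{The primes are $3$ and $5$.} Here $i_3=i_5=0$ and $\Delta\sim-2$. Both $L_3$ and $L_5$ lie in $F$, so some curve isogenous to $E$ has a point of order $15$ over $F$. Hence $F$ is $\Q(\sqrt5)$ or $\Q(\sqrt{-15})$. So $B$ is cyclic, $A\ne C_2^2$ and $2n\mid d$. If $A=C_2$, Lemma \ref{irred} gives $6n\mid d$.

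$\bullet$ \emph{The primes are $3$ and $7$.} Here $i_3=i_7=0$ and $\Delta\sim-2$. By Theorem \ref{known}(ii), the cubic parts of the two isogeny characters modulo $7$ cut out $\Q(\zeta_9)^+$ and a cubic field $L'$ of conductor $63$. The field $K$ contains at least one of these, and it contains both if $B_7$ is not cyclic.

We have $L'\not\subset\Q(E[3^\infty])$, because a quadratic twist of $E$ has good reduction at $7$. If $a_3\le1$, then $\Q(\zeta_9)^+\not\subset\Q(B_3)$. Indeed, the $3$-adic image contains $1+3M_2(\Z_3)$, and this group has an element of determinant $4$ that fixes $B_3$. So $3n\mid d$ if $a_3\le1$, and $9n\mid d$ if $B_7$ is not cyclic. If $A\ne0$, Lemma \ref{irred} contributes one more factor $3$. Finally, $A=C_2^2$ forces $F=\Q(\sqrt{-2})$, and then $B$ is cyclic.
\end{proof}

\subsection{Realizing the groups}\label{real}

\begin{lemma}\label{realize}
If an entry $m$ of $A\times B$ in Table \ref{T1} divides $d$, then $A\times B\in\Phi_\Q(d)$.
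\end{lemma}
\begin{proof}
The groups $C_3$, $C_6$, $C_2\times C_6$, $C_5$, $C_{10}$ lie in $\Phi(1)$. The groups $C_3^2$, $C_3\times C_6$, $C_2\times C_{10}$ lie in $\Phi_\Q(2)$, and their entries divide only even $d$. The group $C_6^2$ is covered by Table \ref{T2}. We discard these groups. All remaining entries are integers.

We first find a subgroup $T\simeq A\times B$ on some $E$ with $\deg T\mid m$. Start from one of the subgroups below and apply Lemma \ref{build}(iii), (iv) and (ii). The last column lists the values of $m/n$ that are reached.

\begin{center}\small
\begin{tabular}{llll}
\toprule
starting group & degree & source & $m/n$\\
\midrule
$C_9$ & $1$ & $\Phi(1)$ & $1/9,\ 1/3,\ 2/3$; non-cyclic $2/9,\ 2/3$\\
$C_2\times C_6$ & $1$ & $\Phi(1)$ & $1$\\
$C_{12}$ & $1$ & $\Phi(1)$ & $1,\ 2$; non-cyclic $2$\\
$C_4\times C_{12}$ & $6$ & \cite{GN2} & $6$\\
$C_6\times C_{18}$ & $18$ & Lemma \ref{sporadic} & $2/3$\\
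$C_{25}$ & $5$ & \cite{GJ} & $1/5,\ 3/5,\ 6/5$\\
$C_{10}$ & $1$ & $\Phi(1)$ & $1,\ 2$\\
$C_7$ & $1$ & curve \texttt{26b1} & $1,\ 3$; non-cyclic $6,\ 18$\\
$C_2\times C_{14}$ & $3$ & $\Phi_\Q(3)$ & $3$; non-cyclic $18$\\
$C_{28}$ & $9$ & \cite{GN2}, \cite[\S1]{BGRW} & $9,\ 18$; non-cyclic $54$\\
$C_7^2$ & $18$ & $j_E=j_*$ & $18/7,\ 54/7$\\
$C_{11}$ & $5$ & \texttt{11B.1.4} in \cite{GN} & $5,\ 15,\ 30$\\
$C_{11}^2$ & $110$ & \texttt{11B.1.4} in \cite{GN} & $10,\ 30$\\
$C_{13}$ & $3$ & $\Phi_\Q(3)$ & $3,\ 9,\ 18$\\
$C_p$, $p\in\mathcal P$ & $(p-1)/2$ & Lemma \ref{cmlemma} & $(p-1)/2,\ 3(p-1)/2$\\
$C_{15}$ & $2$ & $\Phi_\Q(2)$ & $2,\ 6$\\
$C_{21}$ & $3$ & $\Phi_\Q(3)$ & $3,\ 9,\ 18$; non-cyclic $6,\ 18$ and $18,\ 54$\\
$C_9\times C_{63}$ & $486$ & see below & $2,\ 6$\\
\bottomrule
\end{tabular}
\end{center}

Two steps need comment. For $C_{28}$, the point of order $4$ generates a cubic field. After adjoining $E[2]$ this becomes a Galois field, over which all of $E[4]$ is defined. For the last row, use the curve with $C_{21}$ over $\Q(\zeta_9)^+$. Its point of order $3$ is rational, so $\deg E[9]$ divides $486$, and $\Q(E[9])$ contains $\Q(\zeta_9)^+$.

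All the starting curves are non-CM, or can be chosen so, except in the row $p\in\mathcal P$. In that row $\deg T$ is odd. So, by Lemmas \ref{cmlemma} and \ref{noncm}, the closure $T'=A'\times B'$ of $T$ has an entry in Table \ref{T1} that divides $m$.

Suppose $T'\ne T$. Enlarging a non-trivial $B_p$ multiplies $n$ by at least $p$, and by at least $p^2$ if the rank is unchanged. Inspection of Table \ref{T1} then shows that every entry of $T'$ exceeds $m$, with three exceptions. In all three, $B'=B$, $A=C_2$ and $A'=C_2^2$, so $\sqrt\Delta\in\Q(T)$.

In the first exception $B$ is a non-cyclic $3$-group, so $\Delta\sim1$ or $-3$. But the starting curve has a rational point of order $9$, which contradicts Proposition \ref{three}(iii). In the other two, $B$ is a $7$-group and $m=3n$ or $m=18n$. Then $\Delta\sim1$ or $-7$, whereas \texttt{26b1} has $\Delta\sim-26$. So $T$ is closed, and Lemma \ref{build}(i) applies.
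\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The conditions are necessary by Lemmas \ref{two}, \ref{cmlemma} and \ref{noncm}. They are sufficient by Lemmas \ref{cmlemma} and \ref{realize}, together with Theorem \ref{known}(i) and Lemma \ref{build}(i).
\end{proof}

\section{Torsion over number fields of degree $d$ with $\gcd(d,24)=4$}\label{sec5}

By \cite[Corollary 8.7]{GN}, the set $\Phi_\Q(4)$ consists of $\Phi_\Q(2)$ and the groups $C_{13}$, $C_{20}$, $C_{24}$, $C_2\times C_{16}$, $C_4\times C_8$, $C_5^2$, $C_6^2$.

\begin{tm}\label{main2}
Suppose that $\gcd(d,24)=4$. Then $\Phi_\Q(d)$ consists of $\Phi_\Q(4)$, $\Phi_\Q(d/2)$, and the groups below whose entry divides $d$. Here $B\ne0$, $n=n(B)$, and $q>1$ is a power of an odd prime $p$.
\begin{center}\small
\begin{tabular}{lll}
\toprule
group & condition & entry\\
\midrule
$B$ & $B$ a cyclic $13$-group & $4n$\\
$C_4\times B$ & $B$ a cyclic $5$-group & $4n$\\
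$B$ & $B$ a non-cyclic $5$-group & $4n/5$\\
$C_2\times B,\ C_3\times B$ & $B$ a non-cyclic $5$-group & $4n$\\
\midrule
$C_q$ & $(D/p)=1$ for some $-D\in\{11,19,43,67,163\}$ & $2\varphi(q)$\\
$C_2\times C_q$ & $(-7/p)=1$ or $(-8/p)=1$ & $2\varphi(q)$\\
$C_2^2\times C_q$ & $(-7/p)=1$ & $2\varphi(q)$\\
$B\times C_q$ & $(-11/p)=1$, $B=C_{11^a}\times C_{11^b}$, $0\leq b-a\le1$ & $10|B|\varphi(q)/11$\\
$B\times C_q$ & $(-11/p)=1$, $B$ a cyclic $11$-group & $5n\varphi(q)^2$\\
\bottomrule
\end{tabular}
\end{center}
\end{tm}

For example, $\Phi_\Q(20)=\Phi_\Q(4)\cup\Phi_\Q(5)\cup\{C_{22},C_{33},C_2\times C_{22},C_5\times C_{10},C_5\times C_{15}\}$.

\begin{proof}
Let $T=E(K)_\tors$ with $[K:\Q]=d$, and put $S=T_2\times T_3$. The number $\deg S$ has no prime factor above $3$, so it divides $4$. If $T=S$, then $T\in\Phi_\Q(4)$. So assume $T\ne S$.

\emph{Non-CM curves.} By Lemma \ref{primes}(ii) and Theorem \ref{isog}, $T=S\times B$, where $B$ is an $\ell$-group, $5\le\ell\le13$, and $E$ has an $\ell$-isogeny.

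If $\ell=11$, then $E(\Q)[2]=0$, so $T_2=0$. Also $E$ has no $3$-isogeny and $j_E$ is not a cube. So $G_E(3)=\GL_2(\F_3)$ and $T_3=0$. Thus $T=B$, and $5n$ divides $d$. Hence $T\in\Phi_\Q(d/2)$.

For $\ell=5,7,13$, the field $\Q(S)L_\ell$ has degree dividing $4$. So $S\times C_\ell$ embeds in a group of $\Phi_\Q(4)$. For $\ell=7,13$ this forces $S=0$. Then $B$ is cyclic, as $3\nmid d$, and $n\mid d$. This gives a group of $\Phi_\Q(d/2)$ or the first row.

For $\ell=5$ we find $S\in\{C_1,C_2,C_2^2,C_3,C_4\}$. We claim that $i_5=0$ if $S\ne0$. By Theorems \ref{isog} and \ref{padic}, it suffices to show that $E$ has a $2$- or $3$-isogeny. If $T_2\ne0$, then $E(\Q)[2]\ne0$. If $S=C_3$ and there is no $3$-isogeny, then $G_E(3)$ is the normalizer of a split Cartan subgroup. So $\Q(S)$ is a dihedral quartic field, generated by a point of order $15$ on $E$ or $E'$. This is excluded by \cite[Lemma 8.13]{GN}, and the claim follows.

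So $n/5\mid d$, and $n\mid d$ if $S\neq0$. If $B$ is cyclic, then $T$ is in $\Phi_\Q(d/2)$ or in the second row. If $B$ is not cyclic, then $\Q(S)L_5\subset\Q(\zeta_5)$. So $S\ne C_2^2,C_4$ by Theorem \ref{known}(iii), and $T$ is in the third or fourth row.

To realize the first four rows, start from $C_{13}$, $C_{20}$ or $C_5^2$ in degree $4$, from $C_{10}$ over $\Q$, or from $C_{15}$ over $\Q(\sqrt5)$. In the last two cases adjoin $E[5]$. These curves are non-CM. Lemma \ref{build}(ii) gives a subgroup of the required type whose degree divides the entry. By what we have just proved, any larger torsion group needs a larger degree. So this subgroup is closed.

\emph{CM curves.} We keep the notation of Section \ref{cm}, and use the degrees in \cite[Theorem 5.6]{GN}. An odd prime dividing $|T|$ is not inert in $k$, since $8\nmid d$. If it is ramified and at least $5$, then it is $11$, since $3\nmid d$. If it is split and at least $5$, then it is $11$ modulo $12$. As $T\ne S$, it follows that $k\ne\Q(\sqrt{-1}),\Q(\omega)$, so $w=2$.

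Write $T=T_2\times B\times T^s$, where $T^s$ is the part at odd split primes. The group $B$ is an $11$-group, and is trivial unless $D=-11$. We have $T_2\ne0$ exactly when $D\in\{-7,-8,-28\}$. If $T^s=0$, then $T=B$, and the proof of Lemma \ref{cmlemma} shows that $T\in\Phi_\Q(d/2)$. So let $T^s\ne0$.

The group $G$ has index at most $2$ in $\widehat\cO^\times$ and is stable under conjugation. So it contains every $x\bar x$. For a split prime $p$, it therefore contains the element $g_p$ that is $-1$ at $p$ and $1$ elsewhere. Since $\pm G=\widehat\cO^\times$, it follows that $G$ surjects onto $(\cO/\fa)^\times$ whenever $\fa$ is supported on odd split primes. Write $\cO T^s=E[\fa]$.
\begin{itemize}
\item If $k\subset K$, then $|(\cO/\fa)^\times|$ divides $d/2$, which is not divisible by $4$. So $\fa$ is a power of a single prime, $T^s\simeq C_q$, and $2\varphi(q)\mid d$.
\item If $k\not\subset K$, then $\fa=\bar\fa$, so $\fa=(q)$ with $\varphi(q)^2\mid d$. Hence $q$ is a prime power, and $T^s\simeq C_q$ because $k\subset\Q(E[p])$.
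\end{itemize}
If $B\ne0$, then \eqref{ray} controls the odd part of $d$. As in Lemma \ref{cmlemma}, we obtain the entries of the last two rows.

Now let $D\in\{-7,-8,-28\}$. The element $g_p$ preserves $T$, fixes $k(T_2)$ and acts on $T^s$ as $-1$. Hence $\deg T_2\le2$, and $T_2\subset E(k)$ if $k\subset K$. For these $D$ we have $\Delta\sim-7,2,7$ respectively. So no isogenous curve has full rational $2$-torsion, and $T_2\subset E[2]$ by Lemma \ref{two}(i).

It remains to exclude $T_2=E[2]$ for $D=-8$. In that case $\sqrt2\in K$ and $k\not\subset K$. The only quadratic subextension of $k(E[p])/k$ that is Galois over $\Q$ lies in $k(\zeta_p)$. So $\sqrt2\notin k(E[p])$. Then $2(p-1)^2$ divides $[Kk:k]=d$, which is impossible. Thus $T$ is in one of the last five rows.

Finally we realize these rows. Let $\fp$ be a prime of $\cO$ above $p$, and $q=p^e$. The field $k(E[\fp^e])$ has degree $2\varphi(q)$. Over it the $2$-primary torsion is $C_2^2$ for $D=-7$, is $C_2$ for $D=-8,-28$, and is trivial otherwise. For the last two rows, take the twist with $D=-11$ that has a point of order $11$ in degree $5$. In the first of them, adjoin to $k(E[\fp^e])$ the $\cO$-module of type $B$. In the second, take a real point of order $q$, which has degree $\varphi(q)^2$. Adjoin the point of order $11$ and apply Lemma \ref{build}(ii); the resulting field does not contain $k$. In each case the degree divides the entry, and the bounds above show that no further torsion is defined over the field. Lemma \ref{build}(i) completes the proof.
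\end{proof}

\section{The remaining degrees}\label{sec6}

One would like to know $\Phi_\Q(d)$ for every $d$. We have not achieved this, and the next result shows that it is at least as hard as Serre's uniformity question. Fix an odd prime $\ell$ that is inert in all nine imaginary quadratic fields of class number one.

\begin{proposition}
Let $p>37$ be a prime not dividing $\ell(\ell^2-1)$. The following are equivalent.
\begin{enumerate}
\item Some non-CM curve $E/\Q$ has $G_E(p)\ne\GL_2(\F_p)$.
\item For some $d$ prime to $p$, there is a group $T\in\Phi_\Q(d)$ such that $C_p^2\subset T$ and $|T_\ell|$ is not a square.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume (ii), and write $T=E(K)_\tors$. Since $p\nmid d$, the group $G_E(p)$ is not $\GL_2(\F_p)$. If $E$ had CM, then $K$ would contain the CM field. So $T_\ell$ would be a module over the unramified quadratic extension of $\Z_\ell$, and its order would be a square.

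Assume (i). As $E$ has no $p$-isogeny, $|G_E(p)|$ is prime to $p$. By Serre's open image theorem, for large $r$ the $\ell$-adic image over $\Q(E[p\ell^r])$ is $1+\ell^rM_2(\Z_\ell)$. Adjoin a point of order $\ell^{r+1}$ to this field. The result has degree prime to $p$, and over it $T_\ell\simeq C_{\ell^r}\times C_{\ell^{r+1}}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AG} N. Ad\v zaga and T. Gu\v zvi\'c, \emph{Completing the classification of torsion over sextic fields for elliptic curves defined over $\Q$}, arXiv:2602.14718.
\bibitem{BC} A. Bourdon and P. L. Clark, \emph{Torsion points and Galois representations on CM elliptic curves}, Pacific J. Math. 305 (2020).
\bibitem{BGRW} A. Bourdon, D. R. Gill, J. Rouse and L. D. Watson, \emph{Odd degree isolated points on $X_1(N)$ with rational $j$-invariant}, Res. Number Theory 10 (2024); arXiv:2006.14966.
\bibitem{BP} A. Bourdon and P. Pollack, \emph{Torsion subgroups of CM elliptic curves over odd degree number fields}, Int. Math. Res. Not. (2017).
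\bibitem{BN} P. Bruin and F. Najman, \emph{A criterion to rule out torsion groups for elliptic curves over number fields}, Res. Number Theory 2 (2016).
\bibitem{Ch1} M. Chou, \emph{Torsion of rational elliptic curves over quartic Galois number fields}, J. Number Theory 160 (2016).
\bibitem{Ch2} M. Chou, \emph{Torsion of rational elliptic curves over the maximal abelian extension of $\Q$}, Pacific J. Math. 302 (2019).
\bibitem{CDKN} M. Chou, H. B. Daniels, I. Krijan and F. Najman, \emph{Torsion groups of elliptic curves over the $\Z_p$-extensions of $\Q$}, New York J. Math. 27 (2021).
\bibitem{Co} H. Cohen, \emph{Number Theory, Volume I}, Springer, 2007.
\bibitem{CP} H. Cohen and F. Pazuki, \emph{Elementary $3$-descent with a $3$-isogeny}, Acta Arith. 140 (2009).
\bibitem{Cr} J. E. Cremona, \emph{Algorithms for Modular Elliptic Curves}, 2nd ed., Cambridge University Press, 1997.
\bibitem{DG} H. B. Daniels and E. Gonz\'alez-Jim\'enez, \emph{On the torsion of rational elliptic curves over sextic fields}, Math. Comp. 89 (2020); arXiv:1808.02887.
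\bibitem{DLNS} H. B. Daniels, \'A. Lozano-Robledo, F. Najman and A. V. Sutherland, \emph{Torsion subgroups of rational elliptic curves over the compositum of all cubic fields}, Math. Comp. 87 (2018).
\bibitem{GJ} E. Gonz\'alez-Jim\'enez, \emph{Complete classification of the torsion structures of rational elliptic curves over quintic number fields}, J. Algebra 478 (2017).
\bibitem{GN} E. Gonz\'alez-Jim\'enez and F. Najman, \emph{Growth of torsion groups of elliptic curves upon base change}, Math. Comp. 89 (2020); arXiv:1609.02515.
\bibitem{GN2} E. Gonz\'alez-Jim\'enez and F. Najman, \emph{An algorithm for determining torsion growth of elliptic curves}, Exp. Math. 32 (2023); arXiv:1904.07071.
\bibitem{Gr} R. Greenberg, \emph{The image of Galois representations attached to elliptic curves with an isogeny}, Amer. J. Math. 134 (2012).
\bibitem{GRSS} R. Greenberg, K. Rubin, A. Silverberg and M. Stoll, \emph{On elliptic curves with an isogeny of degree $7$}, Amer. J. Math. 136 (2014).
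\bibitem{Gu} T. Gu\v zvi\'c, \emph{Torsion growth of rational elliptic curves in sextic number fields}, J. Number Theory 220 (2021).
\bibitem{Lo} \'A. Lozano-Robledo, \emph{On the field of definition of $p$-torsion points on elliptic curves over the rationals}, Math. Ann. 357 (2013).
\bibitem{Ma} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES 47 (1977).
\bibitem{Na2} F. Najman, \emph{Complete classification of torsion of elliptic curves over quadratic cyclotomic fields}, J. Number Theory 130 (2010).
\bibitem{Na} F. Najman, \emph{Torsion of rational elliptic curves over cubic fields and sporadic points on $X_1(n)$}, Math. Res. Lett. 23 (2016).
\bibitem{RSZB} J. Rouse, A. V. Sutherland and D. Zureick-Brown, \emph{$\ell$-adic images of Galois for elliptic curves over $\Q$}, Forum Math. Sigma 10 (2022).
\bibitem{Te} K. Terao, \emph{Degrees of points with rational $j$-invariant on $X_0(n)$ and $X_1(n)$}, arXiv:2507.13199.
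\bibitem{Zy} D. Zywina, \emph{On the possible images of the mod $\ell$ representations associated to elliptic curves over $\Q$}, arXiv:1508.07660.
\end{thebibliography}

\end{document}
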